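# On the moments and the tail of the Dieker–Yakir ratio for Pickands' constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Yakir showed that Pickands' constant $\mathcal H_\alpha$ is the mean of the ratio $M/S$ of the supremum and the integral of a geometric fractional Brownian motion. We extend their identity to an inequality for the moments of every order $p>0$. It is an equality at $p=1$, and for $\alpha<2$ it is asymptotically exact as $p\to\infty$. We use it to prove the exact asymptotics $\mathbb P(M/S>x)\sim C_\alpha x^{\beta_\alpha}\exp(-c_\alpha x^\alpha)$ for every $\alpha\in(0,2)$, and we identify the three constants.

## 1. Introduction

Pickands' constants enter the tail asymptotics of the maxima of many Gaussian processes (Pickands [15]). Only the values $\mathcal H_1=1$ and $\mathcal H_2=1/\sqrt\pi$ are known, and the others are estimated by simulation. The standard estimator is due to Dieker and Yakir [9]. Their theorem identifies its mean, whereas the reliability of a simulation depends on its higher moments and its tail. These are the subject of this paper.

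Let $\{B_t:t\in\mathbb R\}$ be a fractional Brownian motion with $\operatorname{Var}B_t=|t|^\alpha$, where $\alpha\in(0,2]$. We write
$$X_t=\sqrt2B_t,\qquad Z_t=X_t-|t|^\alpha,\qquad M=\sup_{t\in\mathbb R}e^{Z_t},\qquad S=\int_{\mathbb R}e^{Z_t}\,dt .$$
Pickands' constant is $\mathcal H_\alpha=\lim_{T\to\infty}T^{-1}\mathbb E\sup_{[0,T]}e^{Z}$, and Theorem 1 of [9] states that
$$\mathcal H_\alpha=\mathbb E[M/S].\tag{1}$$

Identity (1) has been carried over to much larger classes of processes and fields (Dębicki, Engelke and Hashorva [6], Dębicki and Hashorva [7], Dębicki, Hashorva and Michna [8]). Less is known about $M/S$ beyond its mean. Its variance is compared with that of another unbiased estimator in [18]. The best tail estimate we know of is due to Bisewski and Jasnovidov [4], who prove that
$$\mathbb P(M/S>x)\le C\exp(-c\log^2x),\qquad x\ge1,\tag{2}$$
and that this bound holds uniformly under discretization of time.

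Our first theorem extends (1) to all positive moments.

**Theorem 1.** *Let $\alpha\in(0,2]$. For $p\ge1$, we have*
$$\mathbb E[(M/S)^p]\le p^{2/\alpha}\,\mathcal H_\alpha\,\mathbb E[S^{1-p}]<\infty,\tag{3}$$
*and for $0<p\le1$ the first inequality is reversed. If $\alpha<2$, then*
$$\mathbb E[(M/S)^p]\sim p^{2/\alpha}\,\mathcal H_\alpha\,\mathbb E[S^{1-p}]\qquad\text{as }p\to\infty.\tag{4}$$

The case $p=1$ is (1). Our second theorem replaces (2) by exact asymptotics. It covers every nontrivial case, since $M/S$ is constant for $\alpha=2$.

**Theorem 2.** *Let $\alpha\in(0,2)$. As $x\to\infty$,*
$$\mathbb P(M/S>x)\sim C_\alpha\,x^{\beta_\alpha}\exp(-c_\alpha x^\alpha).$$
*Here*
$$c_\alpha=\max_g\frac{\exp(-\alpha\int g\log g)}{(\alpha e)^2\operatorname{Var}\big(\int B_t\,g(t)\,dt\big)}\in(0,\infty),\tag{5}$$
*where $g$ ranges over the bounded probability densities with $\int|t|^{\alpha/2}g(t)\,dt<\infty$, and*
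$$\beta_\alpha=2+\frac\alpha2-\frac1{4\pi}\sum_\pm\int_{\mathbb R}\log\bigg(1+\frac{\pi\,\Gamma(2+\alpha)\sin\frac{\pi\alpha}2}{|\Gamma(1+\frac\alpha2+i\omega)|^2\,(\cosh\pi\omega\mp\cos\frac{\pi\alpha}2)}\bigg)d\omega .$$
*The constant $C_\alpha\in(0,\infty)$ is given in (22).*

For Brownian motion this reads $\mathbb P(M/S>x)\sim16\sqrt\pi\,x^{3/2}e^{-4x}$. For other $\alpha$ we do not have closed forms for $c_\alpha$ and $C_\alpha$. The theorem shows in particular that $M/S$ has a finite exponential moment if and only if $\alpha\ge1$. Corollary 1 below gives a nonasymptotic bound with the same power $x^\alpha$, valid for every mesh size.

The proofs of (4) and Theorem 2 start from the Laplace method for Gaussian measures (see Piterbarg and Fatalov [16]). The determinant that usually appears in this method diverges here, because all time scales between $1/x$ and $1$ contribute to it. This is the source of the integral in $\beta_\alpha$. Pickands' constant comes from the finer scale $1/x^2$.

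Section 2 proves the inequalities of Theorem 1. Section 3 studies the path that typically produces a large value of $M/S$. Section 4 proves (4) and Theorem 2, and Section 5 treats special cases. Three longer proofs are in the Appendix. The letters $c,C$ denote positive constants that may depend on $\alpha$ and may change from line to line.

## 2. Representations

In this section we write the moments of $M/S$ as Pickands-type constants under a tilted measure, and compare these with $\mathcal H_\alpha$.

For $\eta>0$, let $\mathbb T_\eta=\eta\mathbb Z$ and let $\mu_\eta$ be $\eta$ times the counting measure on $\mathbb T_\eta$. Let $\mathbb T_0=\mathbb R$, with Lebesgue measure $\mu_0$. Set
$$M_\eta=\sup_{\mathbb T_\eta}e^Z,\qquad S_\eta=\int e^Z\,d\mu_\eta,\qquad \xi_\eta=M_\eta/S_\eta,\qquad \xi=\xi_0=M/S.$$
All functionals in this section are measurable and defined on the continuous paths $z$ with $z_t/|t|^\alpha\to-1$ as $|t|\to\infty$. Almost surely $Z$ is such a path.

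Let $(\theta_tz)_s=z_{s-t}$. Lemma 1 of [9] states that $\mathbb E[e^{Z_t}F(Z)]=\mathbb EF(\theta_tZ)$ whenever $F\ge0$ is invariant under the addition of constants. We use it in the following form; arguments of this kind are also used in [7, 8].

**Lemma 1.** *Let $p>0$ and $\eta\ge0$. If $F\ge0$ satisfies $F(z+y)=e^{py}F(z)$ for all constants $y$, then*
$$\mathbb E[S_\eta^{1-p}F(Z)]=\mathbb E\Big[S_\eta^{-p}\int F(\theta_tZ)\,\mu_\eta(dt)\Big].$$

*Proof.* The left-hand side equals $\int\mathbb E[e^{Z_t}S_\eta^{-p}F(Z)]\,\mu_\eta(dt)$. The functional $S_\eta^{-p}F$ is invariant under the addition of constants, and $S_\eta$ is invariant under $\theta_t$ for $t\in\mathbb T_\eta$. ∎

**Lemma 2.** *We have $\mathbb ES_\eta^s<\infty$ for all $s<1$. For $p\ge1$, we have $\mathbb ES_\eta^{1-p}\le(\alpha ep)^{(p-1)/\alpha}$.*

*Proof.* Let $p\ge1$. Since $\mu_\eta([-r,r])\ge r$, Jensen's inequality gives
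$$\mathbb ES_\eta^{1-p}\le r^{1-p}\max_{|t|\le r}\mathbb Ee^{(1-p)Z_t}=r^{1-p}e^{p(p-1)r^\alpha}.$$
Take $r^\alpha=1/(\alpha p)$.

Now let $0<s<s'<1$. By Hölder's inequality and stationarity of the increments of $X$,
$$\mathbb E\sup_{[n,n+1]}e^{sZ}\le(\mathbb Ee^{s'Z_n})^{s/s'}e^{o(|n|^\alpha)}=e^{-s(1-s')|n|^\alpha+o(|n|^\alpha)}.$$
This is summable over $n\in\mathbb Z$, and $S_\eta^s\le(1+\eta)^s\sum_n\sup_{[n,n+1]}e^{sZ}$. ∎

**Proposition 1.** *Let $p>0$ and $\eta\ge0$. Put $\tau=\eta$ if $\eta>0$, and $\tau=1$ otherwise. Then*
$$\mathbb E[S_\eta^{1-p}e^{pZ_t}]=\mathbb ES_\eta^{1-p},\qquad t\in\mathbb T_\eta,\tag{6}$$
*and, with $T$ running through the multiples of $\tau$,*
$$\mathbb E\xi_\eta^p=\mathbb E\bigg[S_\eta^{1-p}\frac{M_\eta^p}{\int e^{pZ}d\mu_\eta}\bigg]=\lim_{T\to\infty}\frac1T\,\mathbb E\Big[S_\eta^{1-p}\sup_{[0,T]\cap\mathbb T_\eta}e^{pZ}\Big].\tag{7}$$

*Proof.* For $F(z)=e^{pz_t}$, the right-hand side in Lemma 1 does not depend on $t\in\mathbb T_\eta$. This gives (6). The choice $F(z)=e^{pz_0}\sup_{\mathbb T_\eta}e^{pz}/\int e^{pz}d\mu_\eta$ gives the first equality in (7).

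The last expectation in (7) is finite by Lemma 2 and Hölder's inequality. By Lemma 1 it equals $\mathbb E[S_\eta^{-p}\phi(T)]$, where
$$\phi(T)=\int\sup_{[s,s+T]\cap\mathbb T_\eta}e^{pZ}\,\mu_\eta(ds).$$
Splitting $[s,s+T]$ into intervals of length $\tau$ shows that $\phi(T)/T\le\phi(\tau)/\tau$. It also shows that, for $R>\tau$,
$$TM_\eta^p\le\phi(T)\le(T+2R+\eta)M_\eta^p+\frac T\tau\int_{|s|\ge R-\tau}\sup_{[s,s+\tau]\cap\mathbb T_\eta}e^{pZ}\,\mu_\eta(ds).$$
Hence $\phi(T)/T\to M_\eta^p$ almost surely, and dominated convergence completes the proof. ∎

To remove the weight $S_\eta^{1-p}$ from (7), we use the convexity of $\log S_\eta$ and a comparison of Sudakov–Fernique type. The comparison is only a tool here, and we prove it in the Appendix by the usual interpolation. For two densities and convex $V$ it follows from Gopi, Lee and Liu [11]. Hargé [13] proves a related inequality.

**Lemma 3.** *Let $N$ be a standard normal vector in $\mathbb R^n$, let $v_1,\dots,v_\ell\in\mathbb R^n$, and let $V$ be smooth and Lipschitz. If $V$ is convex, then*
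$$\mathbb E\max_i\frac{e^{v_i\cdot N-V(N)}}{\mathbb Ee^{v_i\cdot N-V(N)}}\le\mathbb E\max_ie^{v_i\cdot N-|v_i|^2/2}.$$
*If $V$ is concave, the reverse inequality holds.*

The next proposition contains the inequalities of Theorem 1.

**Proposition 2.** *For $p\ge1$ and $\eta\ge0$, we have $\mathbb E\xi_\eta^p\le p^{2/\alpha}\mathcal H_\alpha\mathbb ES_\eta^{1-p}$. For $0<p\le1$ and $\eta=0$, the reverse inequality holds.*

*Proof.* Let $D\subset[0,T]\cap\mathbb T_\eta$ be finite, and let $S'=\int_{[-R,R]}e^Zd\mu_\delta$ with $\delta>0$. Write the finitely many values of $X$ involved as linear functions of a standard normal vector. Then $V=(p-1)\log S'$ is smooth and Lipschitz. It is convex for $p\ge1$ and concave for $p\le1$. For $p\ge1$, Lemma 3 and self-similarity give
$$\mathbb E\max_{t\in D}\frac{(S')^{1-p}e^{pZ_t}}{\mathbb E[(S')^{1-p}e^{pZ_t}]}\le\mathbb E\max_{t\in D}e^{pX_t-p^2|t|^\alpha}=\mathbb E\max_{p^{2/\alpha}D}e^{Z}.$$
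If $\eta>0$, take $\delta=\eta$. If $\eta=0$, let $\delta\downarrow0$, using that $\sup_{[-R,R]}|Z|$ has all exponential moments. Then let $R\to\infty$, using monotone convergence. By (6), we obtain
$$\mathbb E\Big[S_\eta^{1-p}\max_De^{pZ}\Big]\le\mathbb ES_\eta^{1-p}\cdot\mathbb E\max_{p^{2/\alpha}D}e^Z .$$
For $p\le1$ both displays are reversed. Let $D$ increase to a dense subset of $[0,T]\cap\mathbb T_\eta$, divide by $T$, and apply (7). ∎

**Corollary 1.** *For all $\eta\ge0$, $p\ge1$ and $x\ge(\alpha e^2)^{1/\alpha}$,*
$$\mathbb E\xi_\eta^p\le\mathcal H_\alpha\,p^{2/\alpha}(\alpha ep)^{(p-1)/\alpha},\qquad
\mathbb P(\xi_\eta>x)\le\frac{\mathcal H_\alpha\,x}{(\alpha^2e^3)^{1/\alpha}}\exp\Big(-\frac{x^\alpha}{(\alpha e)^2}\Big).$$

*Proof.* Combine Proposition 2 with Lemma 2, and apply Markov's inequality with $p=x^\alpha/(\alpha e^2)$. ∎

The last result of this section will allow us to pass from moments to tails.

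**Proposition 3.** *The function $\Psi(y)=\mathbb E[\xi;\xi\ge e^y]$ is log-concave on $\mathbb R$.*

*Proof.* For $\eta>0$, the maximum of $Z$ over $\mathbb T_\eta$ is almost surely attained at a single point. Let $F(z)$ be $e^{z_0}$ times the indicator that $z_0=\max_{\mathbb T_\eta}z$ and $\xi_\eta(z)\ge e^y$. Lemma 1 with $p=1$ gives
$$\eta\,\mathbb E[\xi_\eta;\xi_\eta\ge e^y]=\mathbb P\big(Z\le0\text{ on }\mathbb T_\eta,\ \log S_\eta+y\le0\big).$$
The event on the right is a decreasing intersection of finite-dimensional events that are convex in $(Z,y)$. By Prékopa's theorem [17], which says that marginals of log-concave functions are log-concave, its probability is log-concave in $y$.

As $\eta\downarrow0$, we have $\xi_\eta\to\xi$ almost surely, and also in $L^1$ by Corollary 1. Thus $\mathbb E[\xi_\eta;\xi_\eta\ge e^y]\to\Psi(y)$ for all but countably many $y$. Since $\Psi$ is left-continuous, it is log-concave. ∎

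## 3. An auxiliary variational problem

From here until the end of Section 4, we assume that $\alpha\in(0,2)$. Let
$$K(s,t)=|s|^\alpha+|t|^\alpha-|t-s|^\alpha$$
be the covariance of $X$, and let $\mathbb H$ be its Cameron–Martin space. With $K_t=K(t,\cdot)$, we have
$$f(t)=\langle f,K_t\rangle,\qquad\|K_t\|^2=2|t|^\alpha,\qquad\|f(r\,\cdot)\|^2=|r|^\alpha\|f\|^2.$$
If $\int|t|^{\alpha/2}|g(t)|\,dt<\infty$, then $Kg=\int g(t)K_t\,dt$ belongs to $\mathbb H$, and $\|Kg\|^2=\operatorname{Var}\int gX$.

We need several facts about $K$ in logarithmic time. Put
$$R_\pm(u)=e^{-\alpha u/2}\big(K(e^u,1)\pm K(e^u,-1)\big),\qquad\Lambda(u)=e^{\alpha u/2}R_+(u).$$
Taylor expansion gives $\Lambda(u)=O(e^{\alpha u})$ as $u\to-\infty$ and $\Lambda(u)=2+O(e^{(\alpha-2)u})$ as $u\to\infty$. It also shows that the even functions $R_\pm$ decay exponentially.

Let $e_+(x)=1-\cos x$, $e_-(x)=\sin x$, and $\gamma_\pm(z)=\int_0^\infty e_\pm(x)x^{-1-z}dx$. These classical integrals are
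$$\gamma_+(z)=\frac\pi{2\Gamma(1+z)\sin\frac{\pi z}2}\quad(0<\Re z<2),\qquad\gamma_-(z)=\frac\pi{2\Gamma(1+z)\cos\frac{\pi z}2}\quad(0<\Re z<1).$$
From
$$|t|^\alpha=\frac1{\gamma_+(\alpha)}\int_0^\infty(1-\cos\lambda t)\lambda^{-1-\alpha}d\lambda\tag{8}$$
we get
$$K(t,1)\pm K(t,-1)=\frac2{\gamma_+(\alpha)}\int_0^\infty e_\pm(\lambda t)e_\pm(\lambda)\lambda^{-1-\alpha}d\lambda.$$
Hence $\Lambda>0$, and Fubini's theorem yields
$$\int_{\mathbb R}\Lambda(u)e^{-zu}du=\frac{2\gamma_+(z)\gamma_+(\alpha-z)}{\gamma_+(\alpha)},\qquad0<\Re z<\alpha.\tag{9}$$
Writing $\hat f(\omega)=\int f(u)e^{-i\omega u}du$, we find in the same way that
$$\hat R_\pm(\omega)=\frac{2|\gamma_\pm(\frac\alpha2+i\omega)|^2}{\gamma_+(\alpha)}=\frac{2\pi\,\Gamma(1+\alpha)\sin\frac{\pi\alpha}2}{|\Gamma(1+\frac\alpha2+i\omega)|^2(\cosh\pi\omega\mp\cos\frac{\pi\alpha}2)}.\tag{10}$$

We now minimize
$$J(f)=\tfrac12\|f\|^2+\int_{\mathbb R}e^{f(t)}dt,\qquad f\in\mathbb H.$$
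Set
$$\kappa=\frac{1+\alpha}2,\qquad\rho_0(t)=\kappa|t|^{-1-\alpha}1_{\{|t|>1\}},\qquad h_0=-K\rho_0.$$
Then
$$h_0(\pm e^u)=-\kappa\int_{-\infty}^u\Lambda=-(1+\alpha)\max(u,0)+O(1),\tag{11}$$
so $J(h_0)<\infty$. The functional $J$ is coercive and strictly convex, and it is weakly lower semicontinuous by Fatou's lemma. It therefore has a unique minimizer $h$, which is even. We write
$$\rho=e^h,\qquad m=\int_{\mathbb R}\rho,\qquad k(u)=e^{(1+\alpha)u}\rho(e^u).$$
The function $K_t+K_{-t}$ is bounded, so we may differentiate $J$ in this direction. For $t>0$ this gives
$$h(t)=-t^\alpha\int_0^\infty\Lambda\big(\log\tfrac st\big)\rho(s)\,ds=-(\Lambda*k)(\log t).\tag{12}$$

The next proposition says that $\rho$ is close to $\rho_0$ at infinity. It is the main analytic step, and it is proved in the Appendix.

**Proposition 4.** *The function $k$ is bounded, and $\tilde k=k-\kappa1_{(0,\infty)}$ is integrable on $\mathbb R$.*

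**Corollary 2.** *We have $h=-K\rho$, $J(h)=(1+\alpha)m/\alpha$ and $c_\alpha=m^{1+\alpha}/\alpha$. Moreover,*
$$h(t)\sim-m|t|^\alpha\quad(t\to0),\qquad h(t)\le-c\log(1+|t|^\alpha)\quad(t\in\mathbb R).\tag{13}$$

*Proof.* Since $k$ is bounded, $K\rho$ is defined, and (12) says that $h=-K\rho$. Dominated convergence in (12) gives the first part of (13). The second part follows from the first, the boundedness of $k$, and the fact that $h(t)<0$ for $t\ne0$.

The function $r\mapsto J(h(r\,\cdot))=r^\alpha\|h\|^2/2+m/r$ is minimal at $r=1$. Hence $\|h\|^2=2m/\alpha$, which gives the value of $J(h)$.

The densities in (5) have finite entropy, and the quotient is invariant under dilations of $g$. We may thus assume that $-\int g\log g=2/\alpha+\log m$. Jensen's inequality gives $\int gh-\int g\log g\le\log m$, so that
$$2/\alpha\le-\langle h,Kg\rangle\le\|h\|\,\|Kg\|.$$
Therefore $\operatorname{Var}\int gB=\|Kg\|^2/2\ge1/(\alpha m)$, and the quotient is at most $m^{1+\alpha}/\alpha$. Equality holds throughout for $g=\rho/m$. ∎

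## 4. Asymptotics

We first find the asymptotics of the Laplace transform of $S$. From these we obtain the moments of $M/S$, and then its tail.

### 4.1. The Laplace transform

Let $L(r)=\mathbb E\exp(-r^{1+\alpha}S)$ and $a=J(h)$. For $r>1$, put
$$\rho_r(t)=r^{1+\alpha}\rho(rt)=|t|^{-1-\alpha}k(\log|rt|),$$
$$\psi(t,y)=e^{y-|t|^\alpha}-1-y,\qquad\psi_0(t,y)=\tfrac12y^2-|t|^\alpha.$$
We have $h(r\,\cdot)=-K\rho_r$ and $\frac12\|h(r\,\cdot)\|^2+\int\rho_r=ar^\alpha$. The Cameron–Martin formula therefore gives, for measurable $\Theta\ge0$,
$$\mathbb E\big[e^{-r^{1+\alpha}S}\,\Theta(X-h(r\,\cdot))\big]=e^{-ar^\alpha}\,\mathbb E\big[e^{-\int\rho_r(t)\psi(t,X_t)dt}\,\Theta(X)\big].\tag{14}$$

Write $(D_rx)_t=r^{\alpha/2}x_{t/r}$ and $\psi_1=\psi-1_{\{|t|<1\}}\psi_0$. We split the exponent as
$$\int\rho_r(t)\psi(t,x_t)\,dt=Q_r(x)-(1+\alpha)\log r+F_r(x),\tag{15}$$
where
$$Q_r(x)=\frac\kappa2\int_{1/r<|t|<1}\frac{x_t^2}{|t|^{1+\alpha}}\,dt,$$
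$$F_r(x)=\int\rho_r(t)\psi_1(t,x_t)\,dt+\int_{|t|<r}(\rho-\rho_0)(t)\,\psi_0\big(t,(D_rx)_t\big)\,dt.$$
The two integrals in $F_r$ live on the time scales $1$ and $1/r$. Their limiting forms are
$$F'(x)=\kappa\int\frac{\psi_1(t,x_t)}{|t|^{1+\alpha}}\,dt,\qquad F''(x)=\int(\rho-\rho_0)(t)\,\psi_0(t,x_t)\,dt.$$

We absorb $Q_r$ into the Gaussian measure. Since $R_\pm$ are integrable, Young's inequality in logarithmic time gives $\|Kg\|^2\le C\int g^2|t|^{1+\alpha}dt$ for $g$ with compact support in $\mathbb R\setminus\{0\}$. By duality, we obtain Hardy's inequality $\int f^2|t|^{-1-\alpha}dt\le C\|f\|^2$ on $\mathbb H$. For an interval $I\subset(0,\infty)$, the formula
$$\langle f,\mathcal T_If\rangle=\kappa\int_{|t|\in I}f(t)^2|t|^{-1-\alpha}dt$$
thus defines a positive operator on $\mathbb H$, with norm bounded uniformly in $I$.

Let $\mathbb G_I$ be the law of the centered Gaussian process with covariance $\langle K_s,(1+\mathcal T_I)^{-1}K_t\rangle$. We also write $\mathbb G_I$ for the corresponding expectation. The covariance is dominated by $K$ in the positive definite order, so the process can be taken continuous.

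For $I=(1/r,1)$ we abbreviate $\mathbb G_I$ to $\mathbb G_r$. In this case $\mathcal T_I$ has finite trace. Expanding $X$ in an eigenbasis of $\mathcal T_I$ shows that $\mathbb G_r$ has density $e^{-Q_r}/\mathbb Ee^{-Q_r(X)}$ with respect to the law of $X$.

The following lemma, proved in the Appendix, shows that the time scales decouple.

**Lemma 4.** (i) *There is an $\varepsilon>0$ such that $\mathbb G_r|F_r|$ and $\mathbb G_re^{-(1+\varepsilon)F_r}$ are bounded in $r>1$.*

(ii) *Let $x'$, $x''$ and $X$ be independent, with $x'\sim\mathbb G_{(0,1)}$ and $x''\sim\mathbb G_{(1,\infty)}$. The integrals $F'(x')$ and $F''(x'')$ converge absolutely almost surely. If $r\to\infty$ and $r'/r\to\infty$, then under $\mathbb G_r$*
$$\big(F_r(x),\,D_{r'}x\big)\Rightarrow\big(F'(x')+F''(x''),\,X\big)$$
*in $\mathbb R\times C(\mathbb R)$, with the topology of locally uniform convergence on $C(\mathbb R)$.*

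Define
$$s_\pm(u)=\frac1{2\pi}\int e^{i\omega u}\log\big(1+\kappa\hat R_\pm(\omega)\big)d\omega,\qquad b=1+\alpha-\frac{s_+(0)+s_-(0)}2,$$
$$A=\exp\Big(-\frac12\sum_\pm\int_0^\infty u\,s_\pm(u)^2du\Big)\;\mathbb G_{(0,1)}\big[e^{-F'}\big]\;\mathbb G_{(1,\infty)}\big[e^{-F''}\big].\tag{16}$$
By (10), we have $\beta_\alpha=b+1-\alpha/2$.

**Proposition 5.** *We have $A\in(0,\infty)$, and $L(r)\sim A\,r^be^{-ar^\alpha}$ as $r\to\infty$.*

*Proof.* By (14) and (15),
$$L(r)=e^{-ar^\alpha}r^{1+\alpha}\;\mathbb Ee^{-Q_r(X)}\;\mathbb G_re^{-F_r}.$$
By Lemma 4, the last factor converges to the product of the two expectations in (16), and this product is positive and finite.

The processes $U_\pm(u)=e^{-\alpha u/2}(X_{e^u}\pm X_{-e^u})/\sqrt2$ are independent and stationary, with covariance functions $R_\pm$. Moreover, $Q_r(X)=\frac\kappa2\int_{-\log r}^0(U_+^2+U_-^2)\,du$. Hence
$$\mathbb Ee^{-Q_r(X)}=\prod_\pm{\det}_{\log r}(1+\kappa R_\pm)^{-1/2},$$
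where $\det_N(1+R)$ is the Fredholm determinant of the kernel $R(u-v)$ on $L^2(0,N)$.

We apply the formula of Kac [14] and Akhiezer [1]. If $R$ is even, continuous and exponentially decaying with $\hat R\ge0$, and if $\hat s=\log(1+\hat R)$, then
$$\log{\det}_N(1+R)=Ns(0)+\int_0^\infty u\,s(u)^2du+o(1)\qquad(N\to\infty),$$
and the integral is finite. Taking $R=\kappa R_\pm$ completes the proof. ∎

### 4.2. Moments

Let $\mathbb Q_r$ be the probability measure with density $e^{-r^{1+\alpha}S}/L(r)$ with respect to $\mathbb P$. Under $\mathbb Q_r$, the cusp of $h$ at the origin reproduces the drift of $Z$ on a finer time scale.

**Lemma 5.** *If $r\to\infty$ and $p\sim mr^\alpha$, then*
$$\liminf\ p^{-2/\alpha}\,\mathbb E^{\mathbb Q_r}\bigg[\frac{M^p}{\int e^{pZ_t}dt}\bigg]\ge\mathcal H_\alpha .$$

*Proof.* Put $r'=p^{2/\alpha}$, so that $r'/r\to\infty$. Let $x=X-h(r\,\cdot)$ and
$$\tilde Z_t=pZ_{t/r'}=(D_{r'}x)_t-\Delta(t),\qquad\Delta(t)=|t|^\alpha/p-p\,h(rt/r').$$
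The quantity to be bounded is $\mathbb E^{\mathbb Q_r}[\sup e^{\tilde Z}/\int e^{\tilde Z}]$. Since $(r/r')^\alpha\sim1/(mp)$, it follows from (13) that $\Delta(t)\to|t|^\alpha$ locally uniformly, and that
$$\Delta(t)\ge|t|^\alpha/p+cp\log(1+|t|^\alpha/p).\tag{17}$$

By (14) and (15), the law of $x$ under $\mathbb Q_r$ has density $e^{-F_r}/\mathbb G_re^{-F_r}$ with respect to $\mathbb G_r$. These densities are bounded in $L^{1+\varepsilon}$, by Lemma 4(i) and Jensen's inequality. By the independence in Lemma 4(ii), we conclude that $\tilde Z\Rightarrow Z$ under $\mathbb Q_r$.

It remains to control large $|t|$. Let $R^\alpha=2^{j_0}$, and let $E_R$ be the event that $|(D_{r'}x)_t|>\Delta(t)/2$ for some $|t|\ge R$. By covariance domination,
$$\mathbb G_r\sup_{|t|\le T}|(D_{r'}x)_t|\le\mathbb E\sup_{|t|\le T}|X_t|=CT^{\alpha/2}.$$
Markov's inequality on the blocks $2^j\le|t|^\alpha\le2^{j+1}$ and (17) give
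$$\mathbb G_r(E_R)\le C\sum_{j\ge j_0}\frac{2^{j/2}}{2^j/p+p\log(1+2^j/p)}\le C\big(R^{-\alpha/2}+p^{-1/4}+(\log p)^{-1/2}\big).$$
For the last step, split the sum where $2^j$ passes $p$, $p^{3/2}$ and $p^2\log p$. Keep the second term of the denominator in the first three ranges, and the first term in the fourth. Hölder's inequality now shows that $\lim_{R\to\infty}\limsup_r\mathbb Q_r(E_R)=0$.

The function $p\mapsto p\log(1+|t|^\alpha/p)$ is increasing. Fix $p_0$ with $c\alpha p_0>2$, where $c$ is the constant in (17). Outside $E_R$, for $p\ge p_0$,
$$\int_{|t|>R}e^{\tilde Z_t}dt\le\delta_R:=\int_{|t|>R}(1+|t|^\alpha/p_0)^{-cp_0/2}dt,$$
and $\delta_R\to0$ as $R\to\infty$. For every $\ell>0$, the limit inferior in the lemma is therefore at least
$$\mathbb E\min\bigg(\ell,\ \frac{\sup_{[-R,R]}e^Z}{\int_{-R}^Re^{Z_t}dt+\delta_R}\bigg)-\ell\limsup_r\mathbb Q_r(E_R).$$
Let $R\to\infty$, then $\ell\to\infty$, and use (1). ∎

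*Proof of (4).* Put $q=p-1$. For a random variable $Y\ge0$, we have
$$\mathbb E[S^{-q}Y]=\frac{1+\alpha}{\Gamma(q)}\int_0^\infty r^{(1+\alpha)q-1}L(r)\,\mathbb E^{\mathbb Q_r}[Y]\,dr.\tag{18}$$
Take $Y=1$ and let $q\to\infty$. A bounded range of $r$ contributes at most $e^{O(q)}$ to the integral. By Proposition 5, the integral is thus asymptotic to $A\alpha^{-1}\Gamma(n)a^{-n}$, where $n=((1+\alpha)q+b)/\alpha$. Stirling's formula and Corollary 2 give
$$\mathbb ES^{-q}\sim A\sqrt{\frac{1+\alpha}\alpha}\,\Big(\frac qm\Big)^{b/\alpha}\Big(\frac q{e\alpha c_\alpha}\Big)^{q/\alpha}.\tag{19}$$

Now consider the probability measure proportional to $r^{(1+\alpha)q-1}L(r)\,dr$. By the same argument, the total variation distance between the law of $ar^\alpha$ under this measure and the gamma law with shape $n$ tends to zero. Hence there are $\delta_q\to0$ such that the set $\{r:|mr^\alpha/p-1|\le\delta_q\}$ has mass tending to one.

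Lemma 5 holds along every admissible sequence, so it holds uniformly on this set. Taking $Y=M^p/\int e^{pZ_t}dt$ in (18) and using (7), we get
$$\mathbb E\xi^p\ge(1-o(1))\,p^{2/\alpha}\mathcal H_\alpha\,\mathbb ES^{1-p}.$$
Together with (3), this proves (4) and completes the proof of Theorem 1. ∎

### 4.3. The tail

We use a Tauberian argument based on the asymptotic normality of exponential tilts, in the spirit of Balkema, Klüppelberg and Stadtmüller [3].

*Proof of Theorem 2.* Let $\mathcal M(q)=\int_{\mathbb R}e^{qy}\Psi(y)\,dy=\mathbb E[\xi^{q+1}]/q$. Set
$$y_q=\frac1\alpha\log\frac q{\alpha c_\alpha},\qquad\sigma_q=(\alpha q)^{-1/2}.$$
By (4) and (19),
$$\mathcal M(q)\sim\mathcal H_\alpha A\sqrt{\frac{1+\alpha}\alpha}\;q^{2/\alpha-1}\Big(\frac qm\Big)^{b/\alpha}e^{qy_q-q/\alpha}.\tag{20}$$
The probability density
$$g_q(v)=\sigma_q\,e^{q(y_q+\sigma_qv)}\,\Psi(y_q+\sigma_qv)/\mathcal M(q)$$
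has moment generating function $s\mapsto e^{-sy_q/\sigma_q}\mathcal M(q+s/\sigma_q)/\mathcal M(q)$. The first three derivatives of $q\mapsto qy_q-q/\alpha$ are $y_q$, $\sigma_q^2$ and $O(q^{-2})$. By (20), the moment generating function therefore tends to $e^{s^2/2}$ for every $s\in\mathbb R$. So $g_q$ converges weakly to the standard normal density.

Each $g_q$ is log-concave by Proposition 3. Log-concave densities that converge weakly to a continuous density converge pointwise (Cule and Samworth [5], Proposition 2). Hence $g_q(0)\to(2\pi)^{-1/2}$, that is,
$$\Psi(y_q)\sim\mathcal H_\alpha A\sqrt{\frac{1+\alpha}{2\pi}}\;q^{2/\alpha-1/2}\Big(\frac qm\Big)^{b/\alpha}e^{-q/\alpha}.$$
Take $q=\alpha c_\alpha x^\alpha=m^{1+\alpha}x^\alpha$, so that $y_q=\log x$. This gives
$$\mathbb E[\xi;\xi\ge x]\sim C_\alpha\,x^{\beta_\alpha+1}e^{-c_\alpha x^\alpha},\tag{21}$$
where
$$C_\alpha=\mathcal H_\alpha\,A\,\sqrt{\frac{1+\alpha}{2\pi}}\;m^b\,(\alpha c_\alpha)^{2/\alpha-1/2}.\tag{22}$$
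For every $\delta>0$, (21) shows that the values $\xi\ge(1+\delta)x$ contribute a vanishing fraction of $\mathbb E[\xi;\xi\ge x]$. Thus $\mathbb P(\xi\ge x)\sim\mathbb E[\xi;\xi\ge x]/x$. The right-hand side of (21) is continuous, so $\mathbb P(\xi>x)$ has the same asymptotics. ∎

## 5. Special cases

For $\alpha=1$, the norm is given by $\|f\|^2=\frac12\int(f')^2$, and the minimizer is $h(t)=-2\log(1+|t|)$. Thus $m=2$ and $a=c_1=4$. Moreover,
$$1+\kappa\hat R_\pm(\omega)=\frac{\omega^2+9/4}{\omega^2+1/4},$$
so $s_\pm(0)=1$, $b=1$ and $\beta_1=3/2$.

These values can be checked independently. By Dufresne's identity [10], $S$ is distributed as the sum of the reciprocals of two independent standard exponential variables. Hence
$$L(r)=\Big(\int_0^\infty e^{-s-r^2/s}ds\Big)^2\sim\pi re^{-4r}.$$
This agrees with Proposition 5 and gives $A=\pi$. Then (22) gives $C_1=16\sqrt\pi$.

For $\alpha=2$, we have $M/S=\pi^{-1/2}$ and $S=\sqrt\pi e^{N^2/2}$ with $N$ standard normal. The right-hand side of (3) is then $\sqrt p$ times the left-hand side. The restriction $\alpha<2$ in (4) is therefore necessary.

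Every trial density in (5) gives an explicit lower bound on $c_\alpha$. The choice $g(t)=e^{-|t|}/2$ yields
$$c_\alpha\ge\frac{4(2e)^\alpha}{(\alpha e)^2\,\Gamma(1+\alpha)\,(2-\alpha)},$$
so $c_\alpha\to\infty$ as $\alpha\uparrow2$.

## Appendix: Proofs

### Proof of Lemma 3

Let $W,W'$ be independent standard Brownian motions in $\mathbb R^n$, and put $V_s(x)=-\log\mathbb Ee^{-V(x+W_s)}$. For $s,t\in[0,1]$, define the martingales
$$N_i(t)=\frac{\mathbb E[e^{v_i\cdot W_1-V(W_1)}\mid W_t]}{\mathbb Ee^{v_i\cdot W_1-V(W_1)}},\qquad N_i'(s)=e^{v_i\cdot W'_s-s|v_i|^2/2}.$$
Completing the square shows that $dN_i=N_i\,u_i\cdot dW$, with the bounded integrands
$$u_i(t)=v_i-\nabla V_{1-t}\big(W_t+(1-t)v_i\big).$$

The map $v\mapsto v-\nabla V_s(x+sv)$ has the symmetric Jacobian $1-s\nabla^2V_s$. This matrix is $1/s$ times a covariance matrix, so it is positive semidefinite. If $V$ is convex, then $V_s$ is convex by Prékopa's theorem, and hence $|u_i-u_j|\le|v_i-v_j|$. If $V$ is concave, then $V_s$ is concave by Hölder's inequality, and hence $|u_i-u_j|\ge|v_i-v_j|$.

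Fix $\nu>1$ and let $\Phi(y)=(\sum_iy_i^\nu)^{1/\nu}$ on $(0,\infty)^\ell$. Put $a_{ij}(y)=-y_iy_j\partial_{ij}\Phi(y)$. Then $0\le a_{ij}\le\nu\Phi$ for $i\ne j$, and $\sum_ja_{ij}=0$ by homogeneity. Let $Y_i=N_i(t)N_i'(s)$ and $\varphi(t,s)=\mathbb E\Phi(Y)$. Itô's formula gives
$$\partial_t\varphi=\frac14\sum_{i\ne j}\mathbb E\big[a_{ij}(Y)|u_i-u_j|^2\big],\qquad\partial_s\varphi=\frac14\sum_{i\ne j}\mathbb E\big[a_{ij}(Y)|v_i-v_j|^2\big].$$
So $t\mapsto\varphi(t,1-t)$ is nonincreasing in the convex case and nondecreasing in the concave case. Compare $t=1$ with $t=0$, and let $\nu\to\infty$. ∎

### Proof of Proposition 4

Let $G=\Lambda'$. With $t=e^u$,
$$G(u)=\alpha t\big[2t^{\alpha-1}-\operatorname{sgn}(t-1)|t-1|^{\alpha-1}-(t+1)^{\alpha-1}\big].$$
This function is locally integrable. It is $O(e^{\alpha u})$ at $-\infty$ and $O(e^{(\alpha-2)u})$ at $+\infty$, and $\int G=2$.

The function $k$ is continuous, with $k(u)\le e^{(1+\alpha)u}$ and $\int k(u)e^{-\alpha u}du=m/2$. Hence $|G|*k$ and $G*k$ are finite and continuous. By (12), $\log k(u)=(1+\alpha)u-\Lambda*k(u)$, and so
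$$k'=k\,(1+\alpha-G*k).\tag{23}$$
This is a nonlocal logistic equation with equilibrium $\kappa$. Steps 1 and 2 show that $k$ is bounded. Steps 3 and 4 use Volterra's Lyapunov function with a kernel of positive type, a classical method for equations with delay (see Gripenberg, Londen and Staffans [12]).

*Step 1: boundedness for $\alpha>1$.* The function $t^{\alpha-1}$ is strictly concave and subadditive, so $G\ge0$, and $G>0$ on $(0,\infty)$. Then (23) gives $k(u-v)\ge e^{-(1+\alpha)v}k(u)$ for $v\ge0$. Consequently $G*k\ge ck$ and $k'\le k(1+\alpha-ck)$. Since $k(-\infty)=0$, it follows that $k\le(1+\alpha)/c$.

*Step 2: boundedness for $\alpha\le1$.* We use a maximum principle. Let $p_s$ be the stable density with Fourier transform $e^{-s|\lambda|^{1+\alpha}}$, and let $Y$ have density $p_1$. By (8),
$$\Phi(x):=\mathbb E|x+Y|^\alpha-|x|^\alpha=\frac\pi{\gamma_+(\alpha)}\int_0^1p_s(x)\,ds.$$
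Thus $\Phi$ is even and nonnegative, with $0<\int\Phi<\infty$.

By (11), we can choose $C_0\ge0$ with $\rho_0\le e^{h_0+C_0}$. For $\delta>0$, put $w(t)=h(t)-h_0(t)-\delta|t|^\alpha$. This continuous function tends to $-\infty$ as $|t|\to\infty$, so it has a maximum at some $t_0$.

Suppose that $w(t_0)>C_0$. Then $t_0\ne0$, and the bounded function $\rho-\rho_0$ exceeds a positive constant near $t_0$. Since $0\le K(s,t)\le2|t|^\alpha$ for $\alpha\le1$, (12) can be written as $h(t)=-\int K(s,t)\rho(s)\,ds$, and Fubini's theorem applies. For $r>0$ we obtain
$$0\ge\frac{\mathbb Ew(t_0+rY)-w(t_0)}{r^{1+\alpha}}=\int\Phi(x)(\rho-\rho_0)(t_0+rx)\,dx-\frac{\Phi(t_0/r)}r\Big(\delta+\int(\rho-\rho_0)\Big).$$
As $r\downarrow0$, the first term on the right has a positive limit inferior. The second tends to zero along some sequence, because $\Phi$ is integrable. This is a contradiction. Letting $\delta\downarrow0$ gives $h\le h_0+C_0$, and $k$ is bounded by (11).

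*Step 3: $\Re\hat G(\omega)>0$ for all $\omega\in\mathbb R$.* Multiply (9) by $z$, integrate by parts, and let $z\to i\omega$. With the reflection formula, this gives
$$\hat G(\omega)=\frac{2\,\Gamma(1+\alpha)\Gamma(1-i\omega)}{\Gamma(1+\alpha-i\omega)}\cdot\frac1{1-i\cot\frac{\pi\alpha}2\tanh\frac{\pi\omega}2}.$$
It suffices to consider $\omega>0$. By the series for the digamma function, the two factors have arguments
$$\vartheta_1=\int_1^{1+\alpha}\sum_{n\ge0}\frac\omega{(x+n)^2+\omega^2}\,dx,\qquad\vartheta_2=\arctan\Big(\tan\frac{(1-\alpha)\pi}2\,\tanh\frac{\pi\omega}2\Big).$$
The sum is positive and smaller than $\int_{x-1}^\infty\omega(y^2+\omega^2)^{-1}dy$. This integral is at most $\pi/2$ for $x\ge1$, and at most $\arctan\omega$ for $x\ge2$.

If $\alpha\le1$, then $0<\vartheta_1<\alpha\pi/2$ and $0\le\vartheta_2\le(1-\alpha)\pi/2$.

If $\alpha>1$, the range $1\le x\le2$ contributes exactly $\arctan\omega$ to $\vartheta_1$, so $0<\vartheta_1\le\alpha\arctan\omega$. We also have
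$$\frac\pi2\tanh\frac{\pi\omega}2=\sum_{n\ge0}\frac{2\omega}{(2n+1)^2+\omega^2}\ge\int_1^\infty\frac{\omega\,dy}{y^2+\omega^2}=\arctan\omega.$$
Concavity of $\arctan$ on $[0,\infty)$ then gives
$$-\frac\pi2<\vartheta_2\le-(\alpha-1)\frac\pi2\tanh\frac{\pi\omega}2\le-(\alpha-1)\arctan\omega.$$
In both cases $|\vartheta_1+\vartheta_2|<\pi/2$, as required.

*Step 4: convergence to $\kappa$.* Put $y=k-\kappa$, which is bounded, and $U=k-\kappa-\kappa\log(k/\kappa)\ge0$. By (23),
$$y'=-k\,(G*y),\qquad U'=-y\,(G*y).$$
Let $y_N=y1_{[0,N]}$. By Step 3 and Plancherel's theorem, $\int y_N(G*y_N)\ge0$. Hence
$$U(N)-U(0)\le-\int y_N\,\big(G*(y-y_N)\big)\le\|y\|_\infty^2\int|uG(u)|\,du.$$
So $k$ is bounded away from zero on $[0,\infty)$, and $U\le Cy^2$ there. On $(-\infty,0]$ we have $U(u)\le C(1+|u|)$, since $h$ is bounded on $[0,1]$.

For small $\delta>0$ and $N>0$, let $\chi(u)=e^{\delta(N-|u-N|)}$ and $f=\chi y$. The constants below depend on neither $\delta$ nor $N$, except that $C_\delta$ depends on $\delta$. Since $|\chi(u)/\chi(v)-1|\le e^{\delta|u-v|}-1$ and $G$ has exponential tails, Young's inequality gives
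$$\|\chi\,(G*y)-G*f\|_2\le C\delta\|f\|_2.\tag{24}$$
As $f'=\chi'y-k\chi\,(G*y)$, it follows that $\|f'\|_2\le C_1\|f\|_2$. At least three quarters of $\int|\hat f|^2$ therefore come from $|\omega|\le2C_1$. By Step 3 and the continuity of $\hat G$,
$$\int f\,(G*f)\ge c\|f\|_2^2.$$
On the other hand, integration by parts gives
$$\int f\chi\,(G*y)=-\int\chi^2U'=\int(\chi^2)'U\le2\delta\int\chi^2U\le C\delta\|f\|_2^2+C_\delta.$$
Combining these bounds with (24), we get $(c-C\delta)\|f\|_2^2\le C_\delta$. Fix $\delta$ small and let $N\to\infty$. Then $\int e^{2\delta u}y(u)^2du<\infty$, so $y$ is integrable on $(0,\infty)$ by the Cauchy–Schwarz inequality. Finally, $k(u)\le e^{(1+\alpha)u}$ is integrable on $(-\infty,0)$. ∎

### Proof of Lemma 4

Let $x$ be any centered Gaussian process with $\operatorname{Var}x_t\le2|t|^\alpha$, and let $\partial$ denote the derivative in the second argument. For $|t|<1$,
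$$\psi_1(t,y)=e^{y-|t|^\alpha}-1-(y-|t|^\alpha)-y^2/2,$$
so Taylor's formula gives
$$\mathbb E|\psi_1(t,x_t)|\le C|t|^{3\alpha/2},\qquad\|\partial\psi_1(t,x_t)\|_{L^2}\le C|t|^\alpha\qquad(|t|<1).\tag{25}$$
Since $\mathbb Ee^{x_t-|t|^\alpha}\le1$, we also have
$$\mathbb E|\psi_1(t,x_t)|\le C|t|^{\alpha/2}\quad(|t|\ge1),\qquad\mathbb E|\psi_0(t,x_t)|\le2|t|^\alpha\quad(t\in\mathbb R).\tag{26}$$
By Proposition 4,
$$\rho_r(t)\le C|t|^{-1-\alpha},\qquad\int|\rho-\rho_0|(t)\,|t|^\alpha dt=2\|\tilde k\|_1<\infty.\tag{27}$$
It follows that the integrals in $F_r$, $F'$ and $F''$ converge absolutely, with $L^1$ bounds that are uniform in $r$ and in the law of $x$. Their parts over $|t|\notin[1/n,n]$ tend to zero in $L^1$ as $n\to\infty$, with the same uniformity.

*Proof of (i).* The bound on $\mathbb G_r|F_r|$ has just been shown. For the exponential moment, we may replace $F_r$ by the smaller functional
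$$\tilde F_r(x)=F_r(x)-\int_{|t|\ge1}\rho_r(t)e^{x_t-|t|^\alpha}dt.$$
By (15), $Q_r+\tilde F_r$ is convex. Choose $\varepsilon>0$ with $\varepsilon\|\mathcal T_{(0,\infty)}\|\le1/2$. Then the Hessian of
$$\tfrac12\|x\|^2+Q_r+(1+\varepsilon)\tilde F_r=\tfrac12\|x\|^2-\varepsilon Q_r+(1+\varepsilon)(Q_r+\tilde F_r)$$
on $\mathbb H$ is at least $1/2$.

Let $\mathbb H_n$ be the span of the first $n$ vectors of an orthonormal eigenbasis of $\mathcal T_{(1/r,1)}$. Let $\mathbb G^n$ be the law, under $\mathbb G_r$, of the $n$th partial sum of the expansion of $x$ in this basis. Its density on $\mathbb H_n$ is proportional to $\exp(-\frac12\|x\|^2-Q_r)$. Let $\nu$ be the probability measure proportional to $e^{-(1+\varepsilon)\tilde F_r}\,\mathbb G^n$.

The potential of $\nu$ has Hessian at least $1/2$. By the Bakry–Émery criterion (Bakry, Gentil and Ledoux [2], Corollary 5.7.2), relative entropy with respect to $\nu$ is at most the relative Fisher information. For the measure $\mathbb G^n$, this reads
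$$\log\mathbb G^ne^{-(1+\varepsilon)\tilde F_r}+(1+\varepsilon)\,\mathbb G^n\tilde F_r\le(1+\varepsilon)^2\,\mathbb G^n\|\nabla\tilde F_r\|^2.$$
By (25)–(27), $\mathbb G^n|\tilde F_r|\le C$. The gradients of $x\mapsto x_t$ and $x\mapsto(D_rx)_t$ have norm at most $\sqrt2|t|^{\alpha/2}$. Minkowski's inequality therefore gives
$$\big(\mathbb G^n\|\nabla\tilde F_r\|^2\big)^{1/2}\le C\int_{|t|<1}|t|^{\alpha/2-1}dt+C\int_{|t|\ge1}|t|^{-1-\alpha/2}dt+C\|\tilde k\|_1.$$
Thus $\mathbb G^ne^{-(1+\varepsilon)\tilde F_r}\le C$, uniformly in $n$ and $r$.

The partial sums converge to $x$ locally uniformly almost surely, and the linear term $\int_{|t|\ge1}\rho_r(t)x_t\,dt$ converges in $L^2$. Hence the values of $\tilde F_r$ converge in probability as $n\to\infty$, and Fatou's lemma proves (i).

*Proof of (ii).* Under $\mathbb G_r$, the processes $x$, $D_rx$ and $D_{r'}x$ have laws $\mathbb G_{(1/r,1)}$, $\mathbb G_{(1,r)}$ and $\mathbb G_{(r'/r,\,r')}$, by self-similarity. The operators $\mathcal T_I$ are additive in $I$ and satisfy $\|\mathcal T_If\|^2\le C\langle f,\mathcal T_If\rangle$. Dominated convergence therefore gives the strong limits
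$$\mathcal T_{(1/r,1)}\to\mathcal T_{(0,1)},\qquad\mathcal T_{(1,r)}\to\mathcal T_{(1,\infty)},\qquad\mathcal T_{(r'/r,\,r')}\to0.$$
The operators $(1+\mathcal T_I)^{-1}$ then converge strongly as well. So the three covariance functions converge to those of $x'$, $x''$ and $X$.

Each cross-covariance has the form
$$\big\langle(1+\mathcal T_I)^{-1}K_s,\ v^{\alpha/2}K_{t/v}\big\rangle,$$
where $I$ is $(1/r,1)$ or $(1,r)$, and $v\in\{r,r',r'/r\}$ tends to infinity. The first vector converges in norm. The second has constant norm, and for each fixed $s'$,
$$v^{\alpha/2}K(s',t/v)=O(v^{-\alpha/2}+v^{\alpha/2-1})\to0.$$
Hence the second vector tends weakly to zero, and the cross-covariances vanish in the limit.

The increments of the three processes over $[s,t]$ have variance at most $2|t-s|^\alpha$, which gives tightness. Therefore $(x,D_rx,D_{r'}x)\Rightarrow(x',x'',X)$ in $C(\mathbb R)^3$.

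On $\{1/n\le|t|\le n\}$, we have $\rho_r(t)\to\kappa|t|^{-1-\alpha}$ in $L^1$, by Proposition 4. So (ii) holds when all integrals are restricted to this set. The uniform bounds (25)–(27) allow us to let $n\to\infty$. ∎
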